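\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.92in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\RB}{\operatorname{RB}}
\newcommand{\MSF}{\operatorname{MSF}}
\newcommand{\pos}[1]{\left(#1\right)_+}
\title{A Constant-Factor Approximation Algorithm for\\
Buy-at-Bulk Facility Location}
\author{Claude}
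\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In buy-at-bulk facility location, one opens facilities and routes all client
demand to them over cables whose cost is concave in the load. To our
knowledge, the best guarantees for general metrics have been $O(\log n)$ and
$O(K)$, for $n$ points and $K$ cable types, since 2000 and 2002 respectively.
We give a deterministic polynomial-time algorithm whose approximation factor
is an absolute constant. The guarantee holds even when the open facilities must
be independent in a matroid, and it charges opening costs with coefficient one.
The algorithm rounds a linear program through the multiscale ball network that
Etesami \cite{Etesami2026} introduced for data placement. Our main new step
shows that this rounding controls trees as well as distances: every set of
terminals can be joined to the open facilities by a forest whose expected
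length is at most $67$ times its fractional cost.
\end{abstract}

\section{Introduction}

Planning an access network or a distribution system involves two decisions:
where to place the servers or depots, and how to link the customers to them.
Links usually have economies of scale, since a large cable or vehicle costs
less per unit of traffic than a small one. It is then worthwhile to collect
demand along the way and to carry it over shared trunks. The two decisions
depend on each other. A new facility can make a trunk unnecessary, and a trunk
can make a distant facility cheap to reach.

The \emph{buy-at-bulk facility location problem}, also called $K$-cable
facility location, captures this interaction
\cite{MeyersonMunagalaPlotkin,RaviSinha}. Facilities have opening costs, and an
edge costs its length times a concave function of its load. A linear function
gives uncapacitated facility location, and a single facility gives single-sink
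buy-at-bulk network design. Both special cases have long had constant-factor
approximations. To our knowledge, it has remained open whether their
combination has one. We show that it does.

\subsection{Related Work}

\paragraph{Facility location and constrained median problems.}
Uncapacitated facility location is already hard to approximate within a fixed
constant greater than one \cite{GuhaKhuller}. Constant factors are known when
the number of facilities is bounded \cite{CharikarEtAl} and when the facilities
must be independent in a matroid \cite{KrishnaswamyEtAl,Swamy}. G{\o}rtz and
Nagarajan \cite{GortzNagarajan} gave a $(3+\epsilon)$-approximation for an
objective that adds one spanning-forest term to the median cost. Recently,
Etesami \cite{Etesami2026} obtained a $(1+2e)$-approximation for metric data
placement. That paper writes the access cost as an integral of the mass missing
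from balls, and rounds through a flow network on greedy ball partitions. It
treats linear access costs, and it is the starting point of our work.

\paragraph{Single-sink buy-at-bulk network design.}
This problem was introduced by Salman et al.\ \cite{SalmanEtAl}. Guha,
Meyerson, and Munagala \cite{GuhaMeyersonMunagala} found the first constant
factor. Talwar \cite{Talwar} proved a constant integrality gap, improving the
$O(K)$ bound of Garg et al.\ \cite{GargEtAl}, and Gupta, Kumar, and Roughgarden
\cite{GuptaKumarRoughgarden} gave simple algorithms based on sampling. Goel and
Estrin \cite{GoelEstrin} asked for one tree that is good for every concave
function, and Goel and Post \cite{GoelPost} constructed such a tree with a
constant factor. When each edge has its own cost function, the problem is
$\Omega(\log\log n)$-hard under a standard complexity assumption
\cite{ChuzhoyEtAl}. Our problem lies between these two cases, because opening a
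facility amounts to buying an edge to the sink with a cost function of its own.

\paragraph{Approximation algorithms for buy-at-bulk facility location.}
Meyerson, Munagala, and Plotkin \cite{MeyersonMunagalaPlotkin} obtained an
$O(\log n)$-approximation through the cost-distance problem, and Chekuri,
Khanna, and Naor \cite{ChekuriKhannaNaor} derandomized it. Ravi and Sinha
\cite{RaviSinha} gave a constant factor for one cable type and $O(K)$ for $K$
types. Friggstad et al.\ \cite{FriggstadEtAl} proved an $O(K)$ bound on the
integrality gap of a flow relaxation. Constant factors were known for the
different problem in which a core tree must link the open facilities
\cite{BleyRezapour,FriggstadEtAl}, and approximation schemes were known on
trees \cite{NematollahiVaz}. Table~\ref{tab:comparison} lists the guarantees
for general metrics.

\begin{table}[t]
\centering
\caption{Guarantees for buy-at-bulk facility location in general metrics}
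\label{tab:comparison}
\vspace{2pt}
\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\linewidth}{@{}llX@{}}
\toprule
\textbf{Reference} & \textbf{Ratio} & \textbf{Setting and technique}\\
\midrule
Meyerson et al.\ \cite{MeyersonMunagalaPlotkin} & $O(\log n)$
 & Randomized; reduction to cost-distance.\\
Chekuri et al.\ \cite{ChekuriKhannaNaor} & $O(\log n)$
 & Deterministic; LP for cost-distance.\\
Ravi and Sinha \cite{RaviSinha} & $O(K)$
 & Aggregation by cable type.\\
Friggstad et al.\ \cite{FriggstadEtAl} & $O(K)$
 & Rounding of a flow relaxation.\\
\midrule
\textbf{This work} & $\boldsymbol{O(1)}$
 & \textbf{Deterministic; any matroid constraint; multiscale ball network.}\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Our Approach and Contributions}

We give a deterministic $134\gamma$-approximation algorithm, where $\gamma$ is
the absolute constant in the single-sink theorem of Goel and Post. The factor
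does not depend on the metric, the demands, or the cables. The algorithm also
handles a matroid constraint on the open facilities, such as a limit on their
number, and it shows that a natural LP relaxation has constant integrality gap.

The difficulty is that the cable types call for different networks, all of
which must share one set of facilities. We choose this set once, from the
fractional openings $y$ alone. For this purpose we extend the missing-mass
integral of \cite{Etesami2026} from a single client to a set $T$ of terminals:
\[
\Lambda(T,y)=\int_0^\infty\sum_{Q\in\calK_r(T)}\pos{1-y(N(Q,r))}\,dr .
\]
Here $\calK_r(T)$ consists of the components obtained by joining terminals at
distance at most $2r$, and $N(Q,r)$ is the $r$-neighborhood of $Q$. These
neighborhoods are the moats of primal-dual network design
\cite{GoemansWilliamson}, and $\Lambda(T,y)$ is a lower bound on the fractional
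cost of connecting $T$ to $y$.

Moats can be long and thin, and the moats of different terminal sets can cross
arbitrarily. We therefore do not try to preserve their masses. The main
observation is that preserving the masses of \emph{balls} is enough. If a
component grows long before it collects mass $1/2$, then the integral has
already paid for its length, and we can afford to replace it by a ball of
comparable radius. Many short components may lie next to a single long one.
These attach to the long component whenever they have no facility nearby. This
argument needs a bound on the whole tail of each distance to the open
facilities, and the ball network of \cite{Etesami2026} provides one.

To pass from forests to concave costs, we use three known tools: the
decomposition into rent-or-buy functions \cite{GoelEstrin}, the sampling
argument of \cite{GuptaKumarRoughgarden}, and the simultaneous tree of
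\cite{GoelPost}. Sampling occurs only in the analysis.

\subsection{Organization}

Section~\ref{sec:problem} states the problem and its relaxation.
Section~\ref{sec:network} adapts the ball network to matroids and derives the
tail bound. Section~\ref{sec:rounding} proves the bound for forests.
Section~\ref{sec:guarantee} presents the algorithm and its guarantee, and
Section~\ref{sec:conclusion} closes with open questions.

\section{Problem Formulation}\label{sec:problem}

Let $(V,d)$ be a metric space with $n\ge2$ points. An \emph{edge} is a pair $e$
of distinct points, and $d_e$ is its length. Each client $j$ in a nonempty set
$J\subseteq V$ has an integer demand $w_j\ge1$, and $W=\sum_jw_j$. Each
facility $i\in\calF$ sits at a point of $V$ and has opening cost $f_i\ge0$.
Several facilities may share a point. When measuring distances, we identify a
set of facilities with the set of their locations. We are also given a matroid
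$\calM$ on $\calF$, of positive rank, by an independence oracle. The classical
problem is the case in which every set is independent.

Cable type $k$ has a fixed cost $\sigma_k\ge0$ and an incremental cost
$\beta_k\ge0$. Carrying load $t$ over one unit of length costs
\[
h(0)=0,\qquad h(t)=\min_k\{\sigma_k+\beta_kt\}\quad(t>0).
\]
A \emph{routing to $S\subseteq\calF$} sends the demand of each client along one
path to $S$. If it puts load $t_e$ on each edge $e$, its cost is
$C=\sum_ed_eh(t_e)$. The task is to choose a nonempty independent set $S$ and a
routing to $S$ that minimize $F(S)+C$, where $F(S)=\sum_{i\in S}f_i$. The
minimum is denoted by $\OPT$. All data are rational.

\begin{remark}\label{rem:models}
Two common variants reduce to this model.

(i) If the input is a graph, contract its edges of length zero and use its
shortest-path metric. Since $h$ is nondecreasing and subadditive, replacing
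metric edges by shortest paths does not increase the cost.

(ii) Suppose instead that cable $k$ has capacity $u_k$ and price $c_k$, and
that load $t$ costs the least price $H(t)$ of a multiset of cables with total
capacity at least $t$. Put $\sigma_k=c_k$ and $\beta_k=c_k/u_k$. Then
$H\le h\le2H$. For the first inequality, buy $\lceil t/u_k\rceil$ copies of one
type. For the second, take an optimal multiset for $t>0$. If it contains a
cable with $u_k\ge t$, then $h(t)\le2c_k\le2H(t)$. Otherwise its cable of least
ratio $c_k/u_k$ gives $h(t)\le2tc_k/u_k\le2H(t)$.
\end{remark}

\subsection{Rent-or-Buy Decomposition}

Add two cable types with $(\sigma,\beta)=(0,h(1))$ and $(h(W),0)$. This can
only lower $h$, and it leaves $h$ unchanged on $\{0,1,\ldots,W\}$, so no
routing changes its cost. Next discard the types that are not needed to define
$h$. The remaining types can be numbered so that
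$0=\sigma_1<\cdots<\sigma_K$ and $\beta_1>\cdots>\beta_K=0$. For $1\le q<K$,
let $a_q=\beta_q-\beta_{q+1}$ and $M_q=(\sigma_{q+1}-\sigma_q)/a_q$. The
numbers $M_q$ are the breakpoints of $h$ in increasing order, and
\begin{equation}\label{eq:decomposition}
\sigma_k=\sum_{q<k}a_qM_q,\qquad
\beta_k=\sum_{q\ge k}a_q,\qquad
h(t)=\sum_qa_q\min\{t,M_q\}.
\end{equation}
For $M>0$, the \emph{rent-or-buy cost} $\RB_M(S)$ is the minimum of
$\sum_ed_e\min\{t_e,M\}$ over all routings to $S$. The following theorem lets
us treat the terms of \eqref{eq:decomposition} separately once $S$ is fixed.

\begin{theorem}[Goel and Post \cite{GoelPost}]\label{thm:gp}
There are an absolute constant $\gamma\ge1$ and a deterministic polynomial-time
algorithm with the following property. Given a connected undirected graph with
edge lengths, a root, and integer demands, it returns a tree whose loads $t_e$
satisfy, for every concave nondecreasing $g$ with $g(0)=0$,
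\[
\sum_ed_e\,g(t_e)\le\gamma\min_{t'}\sum_ed_e\,g(t'_e),
\]
where $t'$ ranges over the loads of all routings to the root.
\end{theorem}

Their algorithm calls a rent-or-buy approximation as a subroutine, for which
one may use the deterministic algorithm of \cite{SwamyKumar}. We take $\gamma$
to be an integer. Contracting the locations of $S$ to a root and applying the
theorem to each $g(t)=\min\{t,M_q\}$, we obtain a routing to $S$ of cost
\begin{equation}\label{eq:gp}
C(S)\le\gamma\sum_qa_q\RB_{M_q}(S).
\end{equation}

\subsection{Fractional Relaxation}

For $U\subseteq V$, let $\partial U$ be the set of edges with exactly one end
in $U$, and let $y(U)$ be the sum of $y_i$ over the facilities located in $U$.
For a vector $x$ on the edges, write $x(\partial U)=\sum_{e\in\partial U}x_e$
and $d(x)=\sum_ed_ex_e$. Let $P(\calM)$ be the convex hull of the independent
sets. We use a cut version of the relaxations in
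\cite{GargEtAl,Talwar,FriggstadEtAl}. The variable $x^k_e$ installs type $k$ on
$e$, and $z^{jk}_e$ is the fraction of the demand of $j$ that uses this cable.
The constraints are
\begin{equation}\label{eq:lp}
\begin{aligned}
&y(U)+\sum_kz^{jk}(\partial U)\ge1
 &&\forall j\in J,\ \ j\in U\subseteq V,\\
&0\le z^{jk}\le x^k &&\forall j\in J,\ \ 1\le k\le K,\\
&y\in P(\calM).
\end{aligned}
\end{equation}
The opening and routing costs of a fractional solution are
\[
F(y)=\sum_if_iy_i,\qquad
C(x,z)=\sum_k\Big(\sigma_k\,d(x^k)+\beta_k\sum_jw_j\,d(z^{jk})\Big),
\]
and $\LP$ denotes the minimum of their sum. Any solution of the original
problem, even one that splits demands over several paths, gives a point of
\eqref{eq:lp} of no greater opening or routing cost: install on each used edge
the best type for its load. Hence $\LP\le\OPT$. The constraints can be
separated by minimum cuts and submodular minimization, so we can optimize over
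them in polynomial time \cite{GLS}. Taking $U=V$ shows that $y(V)\ge1$.

We now define the lower bound that guides the analysis. Write
$\pos{t}=\max\{t,0\}$, $N(X,r)=\{v\in V:d(v,X)\le r\}$, and
$B(v,r)=N(\{v\},r)$.

\begin{definition}
For $T\subseteq V$ and $r\ge0$, let $\calK_r(T)$ be the set of components of
the graph on $T$ that joins points at distance at most $2r$. For $y\ge0$ with
$y(V)\ge1$, define
\[
\Lambda(T,y)=\int_0^\infty\sum_{Q\in\calK_r(T)}\pos{1-y(N(Q,r))}\,dr .
\]
\end{definition}

The integral is finite, because the integrand vanishes once $r$ reaches the
diameter of $V$. For a single terminal it is the fractional access cost of
\cite{Etesami2026}. The next lemma is the usual moat-packing bound, with the
mass $y$ taken into account.

\begin{lemma}\label{lem:moat}
Suppose that $x\ge0$ and that $y(U)+x(\partial U)\ge1$ for every $U\subseteq V$
that meets $T$. Then $\Lambda(T,y)\le d(x)$.
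\end{lemma}

\begin{proof}
We may assume $T\ne\varnothing$. Each term $\pos{1-y(N(Q,r))}$ is at most
$x(\partial N(Q,r))$. Let $n_e(r)$ count the components $Q\in\calK_r(T)$ with
$e\in\partial N(Q,r)$. It suffices to show that
$\int_0^\infty n_e(r)\,dr\le d_e$.

Let $e=\{u,v\}$ with $a=d(u,T)\le b=d(v,T)$, and note that $b\le a+d_e$. For
fixed $r$, the sets $N(Q,r)$ are pairwise disjoint and their union is $N(T,r)$.
Thus $n_e(r)=0$ for $r<a$, $n_e(r)=1$ for $a\le r<b$, and $n_e(r)\le2$ always.
If $2r\ge a+b+d_e$, then $r\ge b$ and the terminals nearest to $u$ and $v$ lie
in one component, so $n_e(r)=0$. The integral is therefore at most
$(b-a)+2\big((a+b+d_e)/2-b\big)=d_e$.
\end{proof}

\section{Multiscale Partitions and the Flow Polytope}\label{sec:network}

Fix $y\in P(\calM)$ with $y(V)\ge1$. In this section we turn $y$ into a short
list of independent sets. The partitions, the overlap network, and the
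reference flow are those of \cite{Etesami2026}. We make two changes. A matroid
governs the flow that enters the network, and we decompose the reference flow
into integral flows instead of minimizing a surrogate cost.

\subsection{Greedy Ball Partitions}

Let $\delta$ be the least positive distance. Set $r_0=0$ and
$r_s=2^{s-1}\delta$ for $1\le s\le L$, where $L\ge1$ is the first index for
which $r_L$ is at least the diameter of $V$. At level $s$, the candidates are
the distinct balls $B(v,r)$ with $r\le r_s$. Go through them in nonincreasing
order of $y$-mass, and keep each one that is disjoint from all balls kept so
far. Call the resulting family $\calP_s$.

\begin{lemma}[\cite{Etesami2026}]\label{lem:balls}
The family $\calP_s$ is a partition of $V$ into sets of diameter at most
$2r_s$. Every ball $B(v,r)$ with $r\le r_s$ meets some $A\in\calP_s$ with
$y(A)\ge y(B(v,r))$.
\end{lemma}

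\begin{proof}
A candidate is either kept or meets a ball that was kept earlier and so has at
least its mass. This proves the second claim. Applying it to the singletons
shows that the kept balls cover $V$.
\end{proof}

In particular, $\calP_0$ consists of the singletons. Parts at different levels
are treated as different objects, even when they are equal as sets.

\subsection{The Flow Polytope}

Introduce a variable $\xi_i$ for each facility, a \emph{throughput} $\theta_A$
for each part $A$, and a flow $\varphi_{AA'}\ge0$ for each intersecting pair
$A\in\calP_s$, $A'\in\calP_{s+1}$. Let $\Pi$ be the polytope defined by
$\xi\in P(\calM)$ and
\begin{equation}\label{eq:flow}
\begin{aligned}
\xi(A)-\theta_A&=0 &&(A\in\calP_0),\\
\textstyle\sum_{A'}\varphi_{A'A}-\theta_A&=0 &&(A\in\calP_s,\ s\ge1),\\
\textstyle\theta_A-\sum_{A'}\varphi_{AA'}&=0 &&(A\in\calP_s,\ s<L),
\end{aligned}
\end{equation}
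together with the bounds $\lfloor y(A)\rfloor\le\theta_A\le\lceil y(A)\rceil$
for every part $A$.

\begin{lemma}\label{lem:integral}
Every vertex of $\Pi$ is integral.
\end{lemma}

\begin{proof}
The polytope $P(\calM)$ is described by nonnegativity and the rank constraints.
Fix a vertex of $\Pi$. By the standard uncrossing argument, the rank
constraints that are tight there are linearly spanned by those of a chain
$X_1\subset\cdots\subset X_m$ of tight sets \cite[Chapter~5]{LauRaviSingh}. Put
$X_0=\varnothing$. The vertex is then the unique solution of a system
consisting of \eqref{eq:flow}, the equations
\[
-\sum_{i\in X_l\setminus X_{l-1}}\xi_i
=\operatorname{rank}(X_{l-1})-\operatorname{rank}(X_l)\qquad(1\le l\le m),
\]
and some equations that fix single variables at integers. In the first two
groups of equations, each variable has at most one coefficient $+1$ and at most
one coefficient $-1$, and all its other coefficients are zero. Such a matrix is
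totally unimodular, and it remains so when unit rows are added. The right-hand
side is integral, so the vertex is integral.
\end{proof}

\subsection{Decomposing the Reference Flow}

Since each level partitions $V$, the \emph{reference flow}
\[
\xi=y,\qquad\theta_A=y(A),\qquad\varphi_{AA'}=y(A\cap A')
\]
belongs to $\Pi$. The polytope has polynomially many variables and a
polynomial-time separation algorithm. We can therefore write the reference flow
as a convex combination of polynomially many vertices, in deterministic
polynomial time \cite[Theorem~6.5.11]{GLS}. Draw one of these vertices with
probability equal to its coefficient, and let $S=\{i:\xi_i=1\}$. We call the
law of $S$ the \emph{rounding distribution} of $y$.

\begin{lemma}\label{lem:tail}
The set $S$ is always independent and nonempty, and $\Pr[i\in S]=y_i$ for every
facility $i$. For all $v\in V$ and $r\ge0$,
\begin{equation}\label{eq:tail}
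\Pr[d(v,S)>9r]\le\pos{1-y(B(v,r))}.
\end{equation}
\end{lemma}

\begin{proof}
Independence and the marginals follow from Lemma~\ref{lem:integral}. If
$y(A)\ge1$, then $\theta_A\ge1$ always. Otherwise $\theta_A\in\{0,1\}$ and has
mean $y(A)$. In both cases,
\begin{equation}\label{eq:empty}
\Pr[\theta_A=0]=\pos{1-y(A)}.
\end{equation}
Suppose that $A\in\calP_s$ has $\theta_A\ge1$. Following positive flow backward
gives parts $A_0,\ldots,A_s=A$, one at each level, such that consecutive parts
intersect and $A_0$ contains a facility of $S$. Hence every point of $A$ is
within distance $2(r_0+\cdots+r_s)\le4r_s$ of $S$.

If $r<\delta$, then $B(v,r)=\{v\}\in\calP_0$, and \eqref{eq:tail} follows from
\eqref{eq:empty}. If $\delta\le r\le r_L$, take the least $s$ with $r\le r_s$,
so that $r_s\le2r$. Let $A$ be the part that Lemma~\ref{lem:balls} gives for
$B(v,r)$. Whenever $\theta_A\ge1$, we have $d(v,S)\le r+4r_s\le9r$, and so
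\eqref{eq:tail} follows from \eqref{eq:empty} again. At $r=r_L$ the right-hand
side of \eqref{eq:tail} is zero. This covers all larger $r$ and, with the
convention $d(v,\varnothing)=\infty$, shows that $S\ne\varnothing$.
\end{proof}

\section{Rounding}\label{sec:rounding}

For $T\subseteq V$, let $\MSF(T,S)$ be the least total length of a set of
edges, all with both ends in $T\cup S$, that connects each point of $T$ to $S$.
We show that the rounding distribution, which does not depend on $T$, makes
this quantity comparable to $\Lambda(T,y)$.

\subsection{Grouping the Terminals}

Fix a nonempty $T$, and write $N^\circ(X,t)=\{v\in V:d(v,X)<t\}$. Run Kruskal's
algorithm on $T$. Suppose that it accepts an edge of length $2t$ between its
current components $X$ and $X'$. We \emph{buy} this edge if
\[
\min\big\{y(N^\circ(X,t)),\ y(N^\circ(X',t))\big\}<\tfrac12 .
\]
Kruskal's algorithm merges $X$ and $X'$ whether or not the edge is bought. The
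bought edges form a forest on $T$, and we call its components \emph{groups}.
For a group $G$, let $\ell_G$ be the length of its tree, and put
\[
t_G=\tfrac12\,d(G,T\setminus G),\qquad\psi_G(r)=\pos{1-y(N(G,r))}.
\]
If there is only one group, then $t_G=\infty$.

\begin{lemma}\label{lem:groups}
The groups have the following properties.
\begin{enumerate}
\item[(a)] $\sum_G\ell_G\le4\Lambda(T,y)$.
\item[(b)] $y(N^\circ(G,t_G))\ge1/2$ for every group $G$.
\item[(c)] $\sum_G\int_0^{t_G}\psi_G(r)\,dr\le\Lambda(T,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $r\ge0$. After Kruskal's algorithm has scanned all edges of length at
most $2r$, its components are the members of $\calK_r(T)$. Call such a member
$Q$ \emph{poor} if $y(N(Q,r))<1/2$. From this moment on, count the current
components that consist entirely of poor members. The count starts at the
number of poor members and never increases.

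Consider a bought edge of length $2t>2r$. One of its two sides, say $X$, has
$y(N^\circ(X,t))<1/2$. Every member $Q\subseteq X$ is then poor, since
$N(Q,r)\subseteq N^\circ(X,t)$. Thus $X$ is counted, and the merge lowers the
count by one, whether or not the other side is counted. The number $m(r)$ of
bought edges longer than $2r$ is therefore at most the number of poor members,
which gives
\[
m(r)\le2\sum_{Q\in\calK_r(T)}\pos{1-y(N(Q,r))}.
\]
Since $\sum_G\ell_G=2\int_0^\infty m(r)\,dr$, part (a) follows.

(b) With a single group, the claim follows from $y(V)\ge1$. Otherwise consider
the first scanned edge between $G$ and $T\setminus G$. It has length $2t_G$. No
earlier edge leaves $G$, so this edge is accepted, and the current component
$X$ of its end in $G$ is contained in $G$. The edge is not bought, because its
ends lie in different groups. Hence
$y(N^\circ(G,t_G))\ge y(N^\circ(X,t_G))\ge1/2$.

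(c) If $r<t_G$, then $G$ is a union of members of $\calK_r(T)$. Any such member
$Q$ satisfies $\psi_G(r)\le\pos{1-y(N(Q,r))}$. Different groups contain
different members, so we may sum over the groups with $t_G>r$ and then
integrate over $r$.
\end{proof}

\subsection{Connecting the Groups}

Two neighboring groups together hold one unit of mass, as in the classical
rounding for median problems \cite{CharikarEtAl}. Here, however, the mass of
the neighbor may lie at the far end of a long tree. A group will therefore rely
on this mass only if the tree of the neighbor is no longer than its own. In the
other case it will rely on the tree itself.

\begin{theorem}\label{thm:forest}
If $S$ is drawn from the rounding distribution of $y$, then every
$T\subseteq V$ satisfies
\[
\E[\MSF(T,S)]\le67\,\Lambda(T,y).
\]
\end{theorem}

\begin{proof}
We may assume $T\ne\varnothing$. Order the groups by nondecreasing $\ell_G$,
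and set $R_G=\ell_G+3t_G$. If there is a single group $G$, let $v_G$ be any of
its points. Otherwise choose, for each group $G$, points $v_G\in G$ and
$u_G\in T\setminus G$ with $d(v_G,u_G)=2t_G$. Let $G'$ be the group of $u_G$,
and note that $t_{G'}\le t_G$.

Suppose that $G'$ precedes $G$. The sets $N^\circ(G,t_G)$ and
$N^\circ(G',t_{G'})$ are disjoint, since $d(G,G')=2t_G\ge t_G+t_{G'}$. Points of
the first set are within distance $\ell_G+t_G$ of $v_G$. Points of the second
are within distance $2t_G+\ell_{G'}+t_{G'}\le R_G$ of $v_G$. By
Lemma~\ref{lem:groups}(b), it follows that $y(B(v_G,R_G))\ge1$. Then
\eqref{eq:tail} shows that $d(v_G,S)\le9R_G$ with probability one.

Given $S$, take the bought edges and add one link for each group $G$. If
$d(v_G,S)\le9R_G$, link $v_G$ to its nearest facility in $S$. This always
happens when there is a single group, since then $R_G=\infty$. Otherwise link
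$v_G$ to $u_G$. By the previous paragraph, this second kind of link always
leads to a later group. Following the links from any group must therefore end
at $S$, so all terminals are connected to $S$.

Since $2t_G\le9R_G$, the link of $G$ has length at most
$\min\{d(v_G,S),9R_G\}$. We have $N(G,r)\subseteq B(v_G,\ell_G+r)$, and
$\psi_G$ is nonincreasing. Together with \eqref{eq:tail}, this gives
\begin{align*}
\E\big[\min\{d(v_G,S),9R_G\}\big]
&=9\int_0^{R_G}\Pr[d(v_G,S)>9r]\,dr
\le9\int_0^{R_G}\pos{1-y(B(v_G,r))}\,dr\\
&\le9\ell_G+9\int_0^{3t_G}\psi_G(r)\,dr
\le9\ell_G+27\int_0^{t_G}\psi_G(r)\,dr .
\end{align*}
Adding the bought edges and applying Lemma~\ref{lem:groups}(a) and (c), we
obtain
\[
\E[\MSF(T,S)]\le10\sum_G\ell_G+27\sum_G\int_0^{t_G}\psi_G(r)\,dr
\le(40+27)\,\Lambda(T,y).\qedhere
\]
\end{proof}

\section{Concave Costs and Approximation Guarantee}\label{sec:guarantee}

It remains to relate rent-or-buy costs to forests. For $M>0$, let $T_M$ contain
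each client $j$ independently with probability $p_j=\min\{1,w_j/M\}$. The first
lemma is the sampling argument of Gupta, Kumar, and Roughgarden
\cite{GuptaKumarRoughgarden}, and we include its proof for completeness.

\begin{lemma}\label{lem:sample}
Every fixed nonempty set $S$ of facilities satisfies
$\RB_M(S)\le2M\,\E[\MSF(T_M,S)]$.
\end{lemma}

\begin{proof}
Write $T=T_M$. Send each client directly to its nearest point in $T\cup S$, and
from there to $S$ along an edge set attaining $\MSF(T,S)$. This routing shows
that
\[
\RB_M(S)\le M\cdot\MSF(T,S)+\sum_jw_j\,d(j,T\cup S).
\]
Let $\rho_j=d(j,(T\setminus\{j\})\cup S)$, which is independent of the event
$j\in T$. If $p_j=1$, then $d(j,T\cup S)=0$. Otherwise $w_j=Mp_j$ and
$d(j,T\cup S)\le\rho_j$. In both cases,
\[
w_j\,\E[d(j,T\cup S)]\le M\,\E[\mathbf 1\{j\in T\}\,\rho_j].
\]
In the chosen edge set, assign to each $j\in T\setminus S$ the first edge of a
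path from $j$ to $S$ with the fewest edges. The assigned edges are distinct,
and the edge of $j$ has length at least $\rho_j$. A terminal at a location of
$S$ has $\rho_j=0$. Hence $\sum_{j\in T}\rho_j\le\MSF(T,S)$, and taking
expectations proves the lemma.
\end{proof}

The second lemma shows that the relaxation pays for the sampled terminal sets
of all thresholds together.

\begin{lemma}\label{lem:charge}
Every point $(x,y,z)$ of \eqref{eq:lp} satisfies
$\sum_qa_qM_q\,\E[\Lambda(T_{M_q},y)]\le C(x,z)$.
\end{lemma}

\begin{proof}
Fix $q$. For $T\subseteq J$, consider the edge vector
\[
x_T=\sum_{k>q}x^k+\sum_{j\in T}\sum_{k\le q}z^{jk}.
\]
For each $j\in T$, we have $x_T\ge\sum_kz^{jk}$, because $x^k\ge z^{jk}$. By
\eqref{eq:lp}, the vector $x_T$ satisfies the hypothesis of
Lemma~\ref{lem:moat}, so $\Lambda(T,y)\le d(x_T)$. Since $M_qp_j\le w_j$, this
yields
\[
M_q\,\E[\Lambda(T_{M_q},y)]
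\le M_q\sum_{k>q}d(x^k)+\sum_jw_j\sum_{k\le q}d(z^{jk}).
\]
Multiply by $a_q$ and sum over $q$. By \eqref{eq:decomposition}, the
coefficient of $d(x^k)$ becomes $\sigma_k$, and that of $w_j\,d(z^{jk})$
becomes $\beta_k$. The resulting sum is $C(x,z)$.
\end{proof}

Algorithm~\ref{alg:main} collects the steps. It never constructs the samples,
the moats, or the groups.

\begin{algorithm}[t]
\caption{Ball-Network Rounding for Buy-at-Bulk Facility Location}
\label{alg:main}
\begin{algorithmic}[1]
\Require Metric $(V,d)$, demands $w_j$, opening costs $f_i$, matroid $\calM$,
and cable types $(\sigma_k,\beta_k)$.
\State Normalize the cable types so that \eqref{eq:decomposition} holds.
\State Find a point $(x,y,z)$ of \eqref{eq:lp} that minimizes
$F(y)+134\gamma\,C(x,z)$.
\State Build the partitions $\calP_0,\ldots,\calP_L$ and the polytope $\Pi$
from $y$.
\State Decompose the reference flow into vertices of $\Pi$, and list their
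facility sets.
\State For each listed set $S$, compute a routing to $S$ by
Theorem~\ref{thm:gp}, and let $C(S)$ be its cost.
\State \Return a listed set $S$ that minimizes $F(S)+C(S)$, with its routing.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is deterministic and takes polynomial time. It returns
an independent set $S$ and a routing to $S$ with
\[
F(S)+C(S)\le134\gamma\,\LP\le134\gamma\,\OPT .
\]
Moreover, $F(S)+C(S)\le F^*+134\gamma\,C^*$ for every feasible solution with
opening cost $F^*$ and routing cost $C^*$, even if that solution splits demands.
\end{theorem}

\begin{proof}
Draw $S$ from the rounding distribution of $y$, independently of the sets
$T_{M_q}$. Applying in turn \eqref{eq:gp}, Lemma~\ref{lem:sample},
Theorem~\ref{thm:forest}, and Lemma~\ref{lem:charge}, we get
\begin{align*}
\E[C(S)]
&\le\gamma\sum_qa_q\,\E[\RB_{M_q}(S)]
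\le2\gamma\sum_qa_qM_q\,\E[\MSF(T_{M_q},S)]\\
&\le134\gamma\sum_qa_qM_q\,\E[\Lambda(T_{M_q},y)]
\le134\gamma\,C(x,z).
\end{align*}
By Lemma~\ref{lem:tail}, every listed set is nonempty and independent, and
$\E[F(S)]=F(y)$. The best listed set therefore costs at most
$F(y)+134\gamma\,C(x,z)$. Step~2 minimizes this quantity. Comparing with an
optimal point for $\LP$ gives the first bound. Comparing with the point induced
by the given feasible solution gives the second.

The number of levels is polynomial in the input length, and each level has at
most $n^2$ candidate balls. Steps~2 and~4 take polynomial time, as noted in
Sections~\ref{sec:problem} and~\ref{sec:network}, and Step~5 applies
Theorem~\ref{thm:gp} polynomially many times.
\end{proof}

By Remark~\ref{rem:models}, the factor is at most $268\gamma$ when cables are
given by capacities and prices. Theorem~\ref{thm:forest} also applies directly
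to the problem of choosing facilities before the terminals are known. Let
$\operatorname{St}(T,S)$ be the least length of any edge set that connects each
point of $T$ to $S$, with Steiner points allowed.

\begin{corollary}\label{cor:scenarios}
Given sets $T_1,\ldots,T_m\subseteq V$ and weights $\pi_1,\ldots,\pi_m\ge0$, one
can find in deterministic polynomial time an independent set $S$ such that, for
every nonempty independent set $S^*$,
\[
F(S)+\sum_l\pi_l\MSF(T_l,S)\le F(S^*)+67\sum_l\pi_l\operatorname{St}(T_l,S^*).
\]
\end{corollary}

\begin{proof}
Minimize $F(y)+67\sum_l\pi_l\Lambda(T_l,y)$ over $y\in P(\calM)$ with
$y(V)\ge1$. The integrand of $\Lambda$ changes only when $r$ or $2r$ is an input
distance, so this is a linear program with polynomially many variables. By
Lemma~\ref{lem:moat}, applied to the indicator vector of $S^*$, its value is at
most the right-hand side. By Lemma~\ref{lem:tail} and
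Theorem~\ref{thm:forest}, the best set in the support of the rounding
distribution costs at most this value.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

We have shown that buy-at-bulk facility location admits a deterministic
constant-factor approximation, also under a matroid constraint. The proof rests
on one property of the multiscale ball network: a single rounding of the
fractional facilities preserves, in expectation and up to a constant, the cost
of connecting every set of terminals. This is why the facilities need to be
paid for only once, however many cable types there are.

The constant is large, and we have not tried to optimize it. Shifting the radii
as in \cite{Etesami2026} should reduce the dilation in Lemma~\ref{lem:tail}, and
a rounding that builds the cables together with the facilities might avoid the
factor $\gamma$. Our argument does not cover facilities with hard capacities,
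or opening costs that grow with the load served. In those models a group cannot
freely use the facility of its neighbor, and it would be interesting to know
whether a constant factor is still possible.

\paragraph{Use of AI.} This manuscript, including its proofs, was written by an
AI system.

\end{document}
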